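# Unlifted D-brane States and Spinning Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the BPS states of the interacting D1–D5 system on $K3$ or $T^4$, without signs, when momentum and spin are of the order of the central charge $6N$. Their entropy equals that of the spinning black hole up to $O(\log N)$ wherever the black hole exists, and is $o(N)$ elsewhere. In the black hole region almost all states have equal spins up to $O(\log N)$. The more entropic "enigmatic" phase of the symmetric orbifold is therefore lifted.

## 1. Introduction

Breckenridge, Myers, Peet and Vafa [1], extending [2], derived the entropy of spinning extremal black holes from a $(4,4)$ conformal field theory with $c=6N$. For $K3$ one has $N=\frac12Q_F^2+1$. The BPS states are right-moving Ramond ground states with left-moving level $n=Q_H$ and R-charges $\ell=J_1+J_2$, $f=J_1-J_2$. The black hole has $f=0$ and
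$$S_{BH}=\pi\sqrt\Delta,\qquad \Delta=4Nn-\ell^2 .$$
The count in [1] assumed $n\gg N$, and it constrained the difference of the spins only by $|f|\le N$.

The restriction $n\gg N$ has since been removed for supersymmetric indices [3–5]. An index is only a lower bound on the number of states, and at the symmetric orbifold point the two really differ. Bena et al. [6] found that for $2n<\ell\le N$ a condensate of short strings gives the larger entropy $2\pi\sqrt{n(N+n-\ell)}$. This enigmatic phase extends to $\Delta<0$, and its states have $f$ of order $N$.

Gravitational arguments suggest that such states do not survive at generic moduli [7]. In the field theory, the closest result is that of Chae [8], who showed for $T^4$ that the orbifold count and the index grow at the same rate where there is no condensate. Lifting has been computed at small $N$, at low levels, and for excitations of a long string [9–11]. We know of no earlier upper bound in the condensed region with a smaller exponent than the orbifold's.

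Here we determine the entropy in all of these regions. Let $D(\Gamma,f)$ be the number of BPS states of charge $\Gamma=(N,n,\ell)$ at generic moduli, and let $D(\Gamma)=\sum_fD(\Gamma,f)$. Suppose that $N\to\infty$ with $\Gamma/N$ in a compact subset of $\{\Delta>0\}$. We show that
$$\log D(\Gamma)=\pi\sqrt\Delta+O(\log N),\tag{1.1}$$
and that for every $0<\mu<\sqrt3$ there is a constant $C$ with
$$D(\Gamma,f)\le N^Ce^{\pi\sqrt\Delta-\pi\mu|f|}+e^{CN^{7/8}} .\tag{1.2}$$
Thus all but a vanishing fraction of the states have $|J_1-J_2|=O(\log N)$. If instead $\Gamma/N\to\Gamma_0$ with $\Delta(\Gamma_0)\le0$, then
$$D(\Gamma)\le e^{o(N)},\qquad\text{and}\qquad D(\Gamma)\le e^{CN^{7/8}}\ \text{ if }\Delta(\Gamma_0)<0 .\tag{1.3}$$

We use two standard physical inputs: indices are protected, and the leading lifting is governed by the Gava–Narain supercharge. No black hole enters the derivation.

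Section 2 sets up the supercharge. Section 3 shows that a condensate lifts almost all states of a single string. Section 4 deduces (1.1)–(1.3), and Section 5 contains comments.

## 2. Strands and the supercharge

We start from ${\rm Sym}^N$ of $T^4$ or of $K3=T^4/\mathbf Z_2$. The torus is generic, so no BPS state carries torus momentum or winding.

The BPS states for all $N$ form a Fock space $\mathcal F$ of strands [3]. A strand has charge $\gamma=(k,n,\ell)$, where $k\ge1$ is its length, and right-moving charge $F\in\{-1,0,1\}$. Its state space $B_\gamma$ consists of the seed BPS states with $L_0-\frac14=kn$ and left-moving charge $\ell$. It is a boson when $\ell+F$ is even.

The bosonized R-current contributes at least $\ell^2/4$ to $L_0$, so $\Delta(\gamma)=4kn-\ell^2\ge-1$. We call a strand charge $\alpha$ with $\Delta(\alpha)=-1$ a *root*. A root carries exactly two bosonic states $s^\pm_\alpha$, with $F=\pm1$. Both are spectral flows of the vacuum.

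Let $c(\Delta)$ and $\hat c(\Delta)$ be the Fourier coefficients of the $K3$ elliptic genus and of $\vartheta_1^2/\eta^6$. By the Rademacher expansion, their magnitudes grow as constant multiples of $\Delta^{-1}e^{\pi\sqrt\Delta}$ and $\Delta^{-2}e^{\pi\sqrt\Delta}$. For $T^4$, $\dim B_\gamma=4|\hat c|$. For $K3$, the states with $F\neq0$ are untwisted, so $\dim B_\gamma\le|c|+4|\hat c|$. In both cases
$$\dim B_\gamma\le C(2+\Delta)^{-1}e^{\pi\sqrt{\max(\Delta,0)}} .\tag{2.1}$$

For $\tau$ in the upper half-plane, define
$$E_\tau(\gamma)=\frac{k|\tau|^2-\ell\,{\rm Re}\,\tau+n}{{\rm Im}\,\tau}=\frac{k|\tau-\ell/2k|^2+\Delta/4k}{{\rm Im}\,\tau}.\tag{2.2}$$
This is a unit timelike covector for the Lorentzian form $\Delta$, so
$$\Delta=E_\tau^2-|\gamma_\perp|^2$$
with a positive norm on the transverse plane. Only $O(R^3)$ strand charges therefore have $E_\tau\le R$. For a strand with $\Delta\ge0$, $E_\tau$ is positive and at least $\sqrt\Delta$. If $\Delta>0$, equality holds at $\tau=(\ell+i\sqrt\Delta)/2k$.

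Now turn on the twist-two modulus with coupling $g$. The first-order correction to a right-moving supercharge, projected on $\mathcal F$, is
$$Q=\oint dz\,\big(G^{-,1}_{-1/2}\sigma^{++}\big)(z),$$
where $\sigma^{++}$ is the chiral twist field summed over pairs of copies. We use the following result of conformal perturbation theory [9,10]. The operator $Q$ preserves $\Gamma$, raises $f$ by one and squares to zero, and the energy shift at order $g^2$ is a positive multiple of $\{Q,Q^\dagger\}$. Hence
$$D(\Gamma,f)\le\dim H^f(\mathcal F_\Gamma,Q)\tag{2.3}$$
for small $g\ne0$. The same bound holds at generic moduli, since BPS multiplicities only increase on special loci.

A transposition joins two strands or splits one. Up to an overall normalization, $Q$ is therefore a sum of terms $a^\dagger aa$ and $a^\dagger a^\dagger a$ in the strand oscillators, with coefficients independent of $N$.

We need explicitly only the map $d_\alpha:B_\gamma\to B_{\gamma+\alpha}$ that joins a strand to $s_\alpha^-$. Write $V_{\ell r}$ for the exponential of the R-current boson with charge $\ell$. The supercurrents factor as $G^{\pm,A}=V_{\pm r}W^A$, $A=1,2$, where $W^A$ has weight $5/4$ and commutes with the R-currents.

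The covering map [12] is $z=e^\rho$, with
$$\rho(t)=k\log t+k_\alpha\log(t-1),$$
and is branched at $t_*=k/(k+k_\alpha)$. The twist field lifts to $V_r\bar V_r$ at $t_*$. We have $G^{-,1}(t)V_r(t_*)\sim(t-t_*)^{-1/2}W^1(t_*)$, and the contour measure supplies another factor $(t-t_*)^{-1/2}$. So the left-moving insertion is $W^1(t_*)$. The right-moving insertions are two exponentials of opposite charge, which give a nonzero number between ground states. Up to nonzero factors,
$$\langle\psi'|d_\alpha|\psi\rangle=\langle\psi'|V_{\ell_\alpha r}(1)\,W^1(t_*)|\psi\rangle ,\tag{2.4}$$
where $\psi$ and $\psi'$ are inserted at $0$ and $\infty$ in the local coordinates $e^{\rho/k}$ and $e^{-\rho/(k+k_\alpha)}$.

This formula involves only the left-moving $N=4$ algebra. It therefore defines $d_\alpha$ on each $N=4$ module separately, compatibly with submodules and quotients.

## 3. A single strand in a condensate

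In this section we prove that, for every root $\alpha$,
$$\dim H(B,d_\alpha)_\gamma\le C_\alpha(1+|\gamma|)^4 .\tag{3.1}$$
The same bound then holds for the term of $Q$ that splits off $s^+_\alpha$. Its adjoint is (2.4) with $W^2$ in place of $W^1$, and an outer automorphism exchanges these two fields.

Choose $\tau_0$ with $E_{\tau_0}(\alpha)=0$. The map $d_\alpha$ acts along sequences $\gamma_j=\gamma+j\alpha=(k_j,n_j,\ell_j)$, on which $E=E_{\tau_0}(\gamma_j)$ is constant. Only finitely many strands have $E\le0$, so we assume $E>0$. Then $\Delta_j=\Delta(\gamma_j)$ is a quadratic in $j$ with leading coefficient $-1$, and for all $j\in\mathbf Z$,
$$\Delta_j\le E^2,\qquad k_j\le0\ \Rightarrow\ \Delta_j\le0 .\tag{3.2}$$

**Free fields.** At $c=6$, the unitary irreducible Ramond modules are the massive ones, of lowest level $h>0$, and two massless ones, whose ground states are an R-symmetry singlet and doublet [13]. At $h=0$ the massive character is the sum of one doublet character and two singlet characters. The seed contains finitely many massless modules, and its massive modules have integer $h\ge1$.

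For a vector of bosons with $T=\frac12\partial X\cdot\partial X+\Lambda\cdot\partial^2X$, we write $V_a=e^{a\cdot X}$. It has weight $a^2/2-a\cdot\Lambda$, and $V_a(t)V_b(0)\sim t^{a\cdot b}$. The central charge is the number of bosons minus $12\Lambda^2$. We suppress cocycle signs.

We use the realization of the algebra by four fermions and a linear dilaton [14], in bosonized form. Take orthogonal vectors $r,o,\varphi$ with
$$r^2=o^2=\tfrac12,\qquad\varphi^2=-1,\qquad\Lambda=\varphi/2,$$
and set
$$W^{1,2}={:}(\pm2o-\varphi)\cdot\partial X\;V_{\pm o}{:}\;.$$
Wick's theorem gives $W^AW^A=O(t^{1/2})$ and $W^1(t)W^2(0)=-4t^{-5/2}(1+\frac12t^2T'+\dots)$, where $T'$ is the stress tensor of the $o,\varphi$ bosons. These are the $N=4$ relations.

Let $M_p$ be the sum of the Fock modules of momenta $\ell r+qo+p\varphi$, over integers with $\ell+q$ odd. It has the massive character with $h=p(1-p)/2$. For $h\ge1$ it is therefore the irreducible massive module, and $p$ is not real.

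The vectors $\eta=\varphi-2o$ and $\upsilon=\varphi-o$ are orthogonal, and $\eta^2=1$. So $\eta(t)=V_\eta$ and $\xi(t)=V_{-\eta}$ are conjugate fermions of weights $1$ and $0$, and
$$W^1=\partial\xi\,V_\upsilon .$$
The field $\eta$ has no simple pole with $W^{1,2}$ or the R-currents. Hence $\eta_0:M_p\to M_{p+1}$, $p\in\mathbf Z$, is an exact sequence of $N=4$ modules.

Of the four ground states of $M_0$, $\eta_0$ kills all but $V_o$. It follows that $\ker\eta_0\subset M_1$ is the singlet module, and that $\ker\eta_0\subset M_0$ has one singlet and one doublet composition factor. By the long exact cohomology sequence, it suffices to treat these two kernels and the massive $M_p$.

The fields $\partial\xi$ and $\eta$ are symplectic fermions. Their operator products and stress tensor are invariant under $(\partial\xi,\eta)\to(\eta,-\partial\xi)$. For $p\notin\mathbf Z$ they have no zero modes and generate the whole $\eta\xi$ Fock space. For $p\in\mathbf Z$ they generate $\ker\eta_0$, and the exchange reverses the momentum along $\eta$. In either case the exchange gives a space of the same kind, on which $W^1$ is a pure exponential:
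$$W^1=V_\omega,\qquad\omega=\eta+\upsilon,\qquad\omega^2=\tfrac12,\qquad\omega\cdot\Lambda=-1,\qquad\omega\cdot\eta=1 .$$

The complex now splits into chains $K_j$, with $q_j=q_0+j$ and $k_j>0$. Each $K_j$ is one oscillator level of one Fock module, intersected with $\ker\eta_0$ in the massless case. Its momentum is $P_j=P_0+j(\ell_\alpha r+\omega)$. The condition $L_0-\frac14=k_jn_j$ fixes the oscillator level to be
$$\mathcal N_j=\begin{cases}\frac14(\Delta_j+1-q_j^2)-h&\text{massive},\\[2pt] \frac14\big(\Delta_j+5-(q_j+2)^2\big)-p&\text{massless},\ p=0,1.\end{cases}\tag{3.3}$$

**Removing the interaction point.** The insertion $V_\omega(t_*)$ gives $\partial X$ a pole of residue $\omega$ at the simple zero of $\rho'$. The current $\partial X-\omega\,\partial\log\rho'$ is regular there. It transforms with background charge $\tilde\Lambda=\Lambda+\omega$. In the local coordinates at $0$, $1$ and $\infty$ it has the same oscillators as $\partial X$, with the momenta shifted by $\omega$.

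Current Ward identities fix a three-point function of Fock modules up to normalization. So (2.4) is proportional to the three-point function with background charge $\tilde\Lambda$, momenta shifted by $\omega$, and no insertion at $t_*$. The new central charge is
$$3-12\tilde\Lambda^2=3-12\left(-\tfrac14-2+\tfrac12\right)=24 .$$
The combination $L_0-c/24$ is unchanged, so the level condition becomes $\tilde L_0-1=kn$. Thus $d_\alpha$ is the light-cone vertex of a critical bosonic string.

**Covariant form.** Add two bosons along null vectors $\lambda,\bar\lambda$ with $\lambda\cdot\bar\lambda=1$, and put $X^+=\lambda\cdot X$. For every $j\in\mathbf Z$, let $\mathcal G_j$ be the five-boson Fock module of momentum $P_j+\omega+k_j\bar\lambda-n_j\lambda$. It has $c=26$, and its states of weight one have oscillator level $\mathcal N_j$.

Consecutive momenta differ by
$$\nu=\ell_\alpha r+\omega+k_\alpha\bar\lambda-n_\alpha\lambda,\qquad\nu^2=\tfrac12\big(1-\Delta(\alpha)\big)=1 .$$
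So $\theta=V_\nu$ is a free fermion, and it has weight one. The maps $\delta=\oint\theta:\mathcal G_j\to\mathcal G_{j+1}$ commute with the Virasoro algebra. They form an exact sequence, with the zero mode of $V_{-\nu}$ as a homotopy.

Let $C(\cdot)$ be the relative BRST complex, consisting of the states killed by $b_0$ and the total $L_0$. It is finite dimensional for our modules, and it preserves exact sequences.

We use the standard filtration [15]. Grading oscillators by boost weight, the leading part of the BRST operator at momentum $P$ is
$$\sum_{m\ne0}\big[\lambda\cdot P-(m+1)\lambda\cdot\tilde\Lambda\big]\,c_{-m}\,\bar\lambda\cdot a_m .\tag{3.4}$$
Each term with nonzero coefficient is a Koszul differential that removes one boson and one ghost oscillator. Here $\lambda\cdot\tilde\Lambda=0$ and $\lambda\cdot P=k_j$. For $k_j>0$, the cohomology therefore lies in one ghost number and has the dimension of the transverse Fock space at level $\mathcal N_j$.

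A basis of it is created by the DDF operators [16]
$$A_m=\oint\big(\partial X_\perp+\tilde\Lambda\,\partial\log\partial X^+\big)e^{mX^+/k},$$
where $X_\perp$ denotes the original three bosons. In these states $\bar\lambda\cdot X$ occurs only in the exponential. So in a correlator $X^+$ may be replaced by its classical value, which for three points is $\rho(t)$. The $A_m$ then become the transverse oscillators in exactly the local coordinates of (2.4).

For two points, this shows that DDF states have the nondegenerate transverse pairing, so they are independent in cohomology. For three points, it shows that $\delta$ induces $d_\alpha$ up to a nonzero factor. This is the usual equivalence of covariant and light-cone vertices [17].

**Massive modules.** By (3.2) and (3.3), $C(\mathcal G_j)$ vanishes for $k_j\le0$ and for large $j$. The finite double complex $C(\mathcal G_\bullet)$ is exact in the $\delta$ direction, and its BRST cohomology is $K_\bullet$ in a single ghost number. Hence $K_\bullet$ is exact, and massive modules do not contribute to (3.1).

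**Massless modules.** With background charge $\tilde\Lambda$, the field $V_\eta$ has weight zero. The operator
$$S=\oint\partial X^+\,V_\eta$$
commutes with the Virasoro algebra and squares to zero. It anticommutes with $\delta$, because the zero of $V_\eta\theta$ cancels the pole of $\partial X^+\theta$.

Let $Z_j=\ker S\subset\mathcal G_j$. For $k_j>0$, the term of $S$ of boost weight zero is $k_j$ times a fermion zero mode, and all other terms shift the boost weight in one direction. So $S$ is exact, and it resolves $Z_j$ by Fock modules. The resolution is finite at each weight because $\eta^2>0$. On DDF states $S$ acts as $k_j\eta_0$, as one sees by setting $X^+=k_j\log t$. The BRST cohomology of $Z_j$ is therefore $K_j$.

For $k_j\le0$, (3.2) and (3.3) allow only boundedly many pairs $(j,q_j)$, each with $\mathcal N_j\le1$. Up to this bounded error, $H(K_\bullet)$ is the total cohomology of $C(Z_\bullet)$. We estimate it by taking the $\delta$-cohomology first.

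Set $y=\nu-\eta$ and $y'=\lambda/k_\alpha-\eta$. Both are orthogonal to $\nu$, and $y^2=0$, $y\cdot y'=y'^2=1$. As in [18], the fields
$$x(t)=V_y=\sum_ix_it^i,\qquad\beta(t)={:}y'\cdot\partial X\,V_{-y}{:}=\sum_i\beta_it^{-i-1}$$
form a bosonic ghost system, with $[\beta_i,x_{i'}]=\delta_{ii'}$, commuting with $\theta=\sum_i\theta_it^i$. Since $\theta\beta=k_\alpha^{-1}\partial X^+V_\eta-\partial V_\eta$, we get
$$S=k_\alpha\sum_i\theta_i\beta_i,\qquad\delta=\theta_{-1}.$$

These operators involve only the three bosons along $\nu,y,y'$. Let $\mathcal A$ be the sum of their Fock modules over momentum shifts in $\mathbf Z\nu+\mathbf Zy$. The product of $y$ with the momentum is a fixed integer $m$ on $\mathcal A$.

The oscillator ground states are killed by $x_{i<m}$ and $\beta_{i>m}$. The conjugate modes $\beta_{i<m}$ and $x_{i>m}$ act freely on them. They supply two oscillators at each positive level, so by counting they generate all states of the $y,y'$ bosons. Thus $\mathcal A$ factorizes over the mode number $i$. Write $\mathcal A=\mathcal A'\otimes\mathcal A''$, where $\mathcal A'$ contains the modes $i=m$ and $i=-1$.

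In each factor of $\mathcal A''$, $\beta_i$ acts on polynomials by differentiation or by multiplication. The cohomology of $\theta_i\beta_i$ is then just the vacuum. So $\mathcal A''$ is the vacuum plus a contractible complex, with a homotopy $\kappa$.

On the contractible summand, $\{S,\kappa\}=1$ and $\{\delta,\kappa\}=0$. If $S\psi=\delta\psi=0$ there, then $\kappa\psi=\delta\chi$ for some $\chi$, and $\psi=S\kappa\psi=-\delta(S\chi)$. This summand therefore contributes nothing to $H(\ker S,\delta)$.

In $\mathcal A'$, the modes $x_m,\theta_m$ have weight $m+1$, and $x_{-1},\theta_{-1}$ have weight zero. Fixing the momentum and the weight leaves at most two monomials. Hence $H(Z_\bullet,\delta)$ at position $j$ is a Virasoro module with at most two states per level, tensored with the Fock module of the two remaining bosons.

The projection of $\tilde\Lambda$ on the span of $\nu,y,y'$ is $\eta/2-\lambda/k_\alpha$, which has square $\frac14$. Its projection on the remaining plane has square $-2$, so it pairs nontrivially with both null directions of that plane.

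Now apply (3.4) to that plane. At most one coefficient vanishes, so at most one boson and one ghost oscillator survive, giving at most two states per level. The BRST cohomology at position $j$ thus has dimension at most $4(\mathcal N_j+1)$.

By (3.2) and (3.3), only $O(1+E^2)$ pairs $(j,q_j)$ have $\mathcal N_j\ge0$, and each has $\mathcal N_j=O(1+E^2)$. There are finitely many massless modules and $E\le C_\alpha|\gamma|$, so (3.1) follows.

## 4. Counting the spinning BPS states

**Changing the vacuum.** Fix $0<\mu<\sqrt3$, and give each strand mode the energy
$$\varepsilon=E_\tau(\gamma)+\mu F .$$
Only finitely many modes have $\varepsilon<0$. Let $\mathcal F(\tau)$ be the Fock representation in which creation and annihilation operators are exchanged for those modes. Charges are still measured by $\sum(\gamma,F)\,a^\dagger a$. For ${\rm Im}\,\tau\ge2$, (2.2) gives $E_\tau\ge15/8>\mu$, so $\mathcal F(\tau)=\mathcal F$.

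The operator $Q$ acts in any representation that differs from $\mathcal F$ in finitely many modes. Indeed, every term contains some $a$, and given annihilators occur in only finitely many terms. It still squares to zero. The normal-ordered coefficients of $Q^2$ are finite sums, and they vanish because $Q^2=0$ on $\mathcal F$ for all $N$.

We now move $\tau$ along a generic path and follow the cohomology in sectors with $|\Gamma|,|f|=O(N)$. Exchanging the operators of a fermion does not change the representation. A boson with $F=0$ has even $\ell$, so $\Delta\ge0$ and $\varepsilon>0$. A boson with $F=\pm1$ is either some $s^\pm_\alpha$, or has $\Delta\ge3$ and $\varepsilon\ge\sqrt3-\mu>0$. So the representation changes only when some $s_\alpha^\pm$ passes through $\varepsilon=0$. These loci are distinct circular arcs, and the path meets finitely many of them, one at a time.

At such a crossing, let $w$ be the annihilation operator of $s^-_\alpha$ or the creation operator of $s^+_\alpha$. The representations of this mode on the two sides are the ends of the exact sequence
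$$0\to\mathbf C[w]\to\mathbf C[w,w^{-1}]\to\mathbf C[w,w^{-1}]/\mathbf C[w]\to0 .$$
Tensoring with the other modes gives an exact sequence of complexes $0\to\mathcal F'\to\mathcal L\to\mathcal F''\to0$. Therefore
$$\big|\dim H^f(\mathcal F''_\Gamma)-\dim H^{f+1}(\mathcal F'_\Gamma)\big|\le\dim H^f(\mathcal L_\Gamma)+\dim H^{f+1}(\mathcal L_\Gamma).\tag{4.1}$$

At the crossing, $w$ has zero energy and all other creation operators have positive energy. Each sector $(\Gamma,f)$ of $\mathcal L$ has energy $O(N)$, and the power of $w$ is fixed by the charges of the other modes. So each sector is finite dimensional.

No term of $Q$ has two legs of charge $\alpha$, since the third would have charge $0$ or $2\alpha$, and $\Delta(2\alpha)=-4$. The part of $Q$ of highest degree in $w$ is thus $w\mathcal D$, with $\mathcal D$ quadratic in the other modes.

The operator $\mathcal D$ has energy $\mu>0$, so $\mathcal D=\mathcal D_0+\mathcal D_2$, where $\mathcal D_0$ preserves the number of quanta and $\mathcal D_2$ creates two. Rescaling $w$, and then the other creation operators, degenerates $Q$ to $w\mathcal D_0$. Ranks cannot increase in a limit, so
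$$\dim H^f(\mathcal L_\Gamma,Q)\le\dim H^f(\mathcal L_\Gamma,w\mathcal D_0).$$

By the Künneth formula, the cohomology of $\mathcal D_0$ is the Fock space built on its one-particle cohomology. Except on finitely many modes, its one-particle action is the joining or splitting map of Section 3. By (3.1), the one-particle cohomology has $O(R^7)$ states of energy at most $R$.

The partition function of this Fock space at small inverse temperature $b$ is then at most $\exp(Cb^{-7})$. Taking $b=N^{-1/8}$ bounds the right side of (4.1) by $e^{CN^{7/8}}$. Adding the crossings and using (2.3), we obtain
$$D(\Gamma,f)\le\dim\mathcal F(\tau)_{\Gamma,\,f+f_0}+e^{CN^{7/8}} .\tag{4.2}$$
The shift $f_0$ and the constant $C$ are bounded for $\tau$ in a compact set.

**The upper bounds.** By right-moving $SU(2)$ symmetry we may take $f\le0$. For any $b>\pi$,
$$\dim\mathcal F(\tau)_{\Gamma,\,f+f_0}\le C\,e^{b(E_\tau(\Gamma)+\mu f)}\prod_{\rm bosons}\frac1{1-e^{-b|\varepsilon|}}\prod_{\rm fermions}\big(1+e^{-b|\varepsilon|}\big).\tag{4.3}$$

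Suppose first that $\Delta(\Gamma)>0$, and take $b=\pi+1/N$. Choose $\tau$ within $O(1/N)$ of $(\ell+i\sqrt\Delta)/2N$ so that every boson has $|\varepsilon|\ge c/N$. Then $E_\tau(\Gamma)=\sqrt\Delta+O(1)$.

The boundedly many modes with $|\varepsilon|\le1$ contribute a power of $N$ to the products. The logarithm of the remaining factors is at most $C\sum_\gamma\dim B_\gamma\,e^{-bE_\tau(\gamma)}$.

To estimate this sum, use (2.1) and $E_\tau-\sqrt\Delta\ge|\gamma_\perp|^2/2E_\tau$. In the slab $R\le E_\tau<R+1$, the terms with $|\gamma_\perp|>R/2$ are exponentially small. The others carry a factor $O(R^{-2})$, and their Gaussian sum over $\gamma_\perp$ is $O(R)$. The total is at most
$$C\sum_{R\ge1}R^{-1}e^{-R/N}=O(\log N).$$
With (4.2) and (4.3), this proves (1.2). Summing over $|f|\le N$ gives the upper bound in (1.1).

If $\Delta(\Gamma_0)\le0$, then by (2.2) we can choose a generic fixed $\tau$ with $E_\tau(\Gamma_0)$ below any given positive number. With $b=2\pi$ the products in (4.3) are constants, which gives $D(\Gamma)\le e^{o(N)}$. If $\Delta(\Gamma_0)<0$, we can make $E_\tau(\Gamma_0)$ negative, and the first term of (4.2) vanishes for large $N$. This proves (1.3).

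**The lower bound.** For $T^4$, the protected trace $\sum_f(-1)^{\ell+f}f^2D(\Gamma,f)$ is a fixed nonzero multiple of $\sum_{s|\Gamma}s\,\hat c(\Delta/s^2)$ [4]. The term $s=1$ dominates and $|f|\le N$, so $D(\Gamma)\ge N^{-C}e^{\pi\sqrt\Delta}$.

For $K3$ we use the saddle point of [5], checking that it dominates throughout $\Delta>0$. The elliptic genus at charge $\Gamma$ is the coefficient of $e^{2\pi i(N\sigma+nu+\ell v)}$, at large ${\rm Im}\,\sigma$, in
$$\pm\,e^{2\pi i\sigma}\,\frac{\eta(u)^{18}\vartheta_1(u,v)^2}{\Phi_{10}(\Omega)},\qquad\Omega=\begin{pmatrix}\sigma&v\\v&u\end{pmatrix},$$
where $\eta$ is now the Dedekind function [3]. In the Siegel half-space, $\Phi_{10}$ vanishes to second order on the disjoint $Sp(4,\mathbf Z)$ images of $v=0$, and nowhere else [19]. The numerator cancels the images that do not involve $\sigma$. The others are of two kinds:

- linear divisors $k_\alpha\sigma+n_\alpha u+\ell_\alpha v\in\mathbf Z$, for roots $\alpha$;
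- quadratic divisors $\det(\Omega-\Omega_0)=-1/4m^2$, with $m\ge1$ and $\Omega_0$ real. For $m=1$, $\Omega_0$ is an integer translate of $(\sigma,u,v)=(0,0,\frac12)$.

On a quadratic divisor write $\Omega-\Omega_0=X+iY$. The imaginary part of the equation makes $X$ orthogonal to $Y$ for the Lorentzian form $\det$. Hence $\det Y=1/4m^2+\det X\le1/4m^2$, with equality only at $X=0$.

Fix ${\rm Im}\,u=N/\sqrt\Delta$ and ${\rm Im}\,v=-\ell/2\sqrt\Delta$. Lower the $\sigma$ contour slightly below ${\rm Im}\,\sigma=n/\sqrt\Delta$, where $\det Y=\frac14$ and the exponential has modulus $e^{\pi\sqrt\Delta}$. The only quadratic pole encountered is
$$\sigma=\big[(v-\tfrac12)^2-\tfrac14\big]/u,$$
for $({\rm Re}\,u,{\rm Re}\,v)$ near $(0,\frac12)$. In a small neighbourhood of that point we move the contour past this pole, and elsewhere we stop just above the quadratic poles. The linear poles lie at constant heights, which we avoid. The shifted contour contributes $O(e^{\pi\sqrt\Delta-cN})$.

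Finitely many linear poles are crossed. The residue on each is periodic and holomorphic along the whole divisor. We may therefore scale ${\rm Im}\,\Omega$ towards zero in its integral, which shows that it contributes $e^{o(N)}$.

At the quadratic pole the phase is $N[(v-\frac12)^2-\frac14]/u+nu+\ell v$. It has a nondegenerate critical point at
$$u=iN/\sqrt\Delta,\qquad v=\tfrac12-i\ell/2\sqrt\Delta ,$$
which is also the unique maximum of the modulus on the contour. The numerator is nonzero there because $v\notin\mathbf Z+u\mathbf Z$.

The double pole gives a factor $N$, and the two-dimensional saddle integral gives a factor $1/N$. The index therefore has magnitude at least $c\,e^{\pi\sqrt\Delta}$, locally uniformly in $\Gamma/N$. This completes the proof of (1.1).

## 5. Comments

The effect of the interaction is large. At $n=N/4$, $\ell=N$, the orbifold has entropy $\pi N/2$, while the deformed theory has entropy $o(N)$, in agreement with the vanishing horizon area. At the level of the leading entropy, all of this lifting already occurs at order $g^2$. Higher orders can only remove further states, and the index keeps them from changing (1.1).

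The changes of vacuum in Section 4 are picture changes in the sense of [18]. On Euler characteristics they reproduce the wall-crossing of $1/\Phi_{10}$ [20], which suggested the construction. Lee and Li [21] have recently used a fugacity for $f$ to separate the same pairs of poles at the orbifold point. Our additional ingredient is (3.1), which controls dimensions as well as signed sums.

The results concern generic moduli. They do not exclude the extra configurations that [6] found in supergravity at special moduli. We have not determined the coefficient of $\log N$ in (1.1), and the exponent $7/8$ is not meant to be sharp. Finally, (1.2) shows that unequal spins are exponentially rare, but it does not show that the entropy vanishes when $|J_1-J_2|$ is a small multiple of $N$. That stronger form of R-charge concentration (see [10,22]) is not settled here.
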